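\documentclass{amsart}
\usepackage{amssymb, tikz, enumitem, mathtools}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\oT}{\overline{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Case}[1]{\smallskip \textbf{Case #1:}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\gcube}{gCube}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Higher Commutators Satisfy Only the Obvious Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The congruence lattice of an algebra carries a commutator operation of each
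arity $n\geq 2$. These operations are monotone, lie below their arguments,
decrease when an argument is prepended, and are symmetric in all arguments
but the last. We show that every identity satisfied by the commutators of all
algebras follows from these four facts and the lattice axioms. In contrast,
the quasi-identities of the binary commutator have no finite basis. Both
results rest on a construction of algebras with a prescribed congruence
lattice and prescribed commutators. The construction also determines all
sequences of commutators on finite distributive lattices and extends the
Gr\"atzer--Schmidt theorem to commutators.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
This paper asks what can be said about the commutator operations of an
algebra when nothing is assumed about the algebra. We determine the
identities that these operations satisfy. To do so, we build algebras in
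which the congruence lattice and the commutators of every arity have all been
chosen in advance.

For congruence lattices alone the matter is classical. Whitman
\cite{whitman} embedded every lattice in a lattice of equivalence relations,
so no nontrivial lattice identity holds in all congruence lattices. Gr\"atzer
and Schmidt \cite{gs} went on to prove that every algebraic lattice is a
congruence lattice. Once the commutator is added to the language there are
two corresponding problems. The first is to find the laws that hold in every
algebra, and the second is to decide which lattices with operations can be
represented.

Much is known under additional hypotheses. In a congruence modular variety
the binary commutator is symmetric and distributes over joins, see Freese and
McKenzie \cite{fm}. Both properties fail in general, and the basic facts that
survive are collected by Hobby and McKenzie \cite{hm} and by Kearnes and Kiss
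\cite{kk}. It is not evident that such a list is complete. Indeed, Kearnes
\cite{kearnes} discovered a further order-theoretic property of the
commutator of finite algebras.

Commutators of higher arity are due to Bulatov \cite{bulatov}. Aichinger and
Mudrinski \cite{am} established their laws for Mal'cev algebras, and Moorhead
carried much of this theory to congruence modular varieties \cite{moorheadHC}
and part of it to Taylor varieties \cite{taylorsupnil}. In \cite{sequences},
Aichinger and Mudrinski call a sequence of operations on a lattice
\emph{admissible} if it obeys the laws from the Mal'cev case. They count the
admissible sequences in order to bound the number that come from algebras.

Moore and Moorhead \cite{mm} showed that commutators of different arities can
be surprisingly independent: a supernilpotent algebra may fail to be
solvable. Their algebras have one operation, which is injective apart from
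collisions planted on selected cubes. The collisions make a commutator large.
They do no other damage, because an argument cube that takes part in them is
forced to be very simple. Weinell \cite{weinell} used an operation of this
kind to determine the possible higher commutators of a simple algebra, which
solves the representation problem for the two element lattice. This is the
closest earlier result that we know. Weinell credits work of Kearnes, Lampe,
and Willard on representing the binary commutator. We have not seen that
work, and the purely binary cases of our results may overlap with it.

We make the idea of Moore and Moorhead work in all quotients of an algebra at
once. A collision becomes a decrease in a lattice valued distance, in the
sense of J\'onsson \cite{jonsson} and Pudl\'ak \cite{pudlak}. The outcome is
a complete solution of the first problem for identities: only the obvious
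ones hold, and validity is decidable (Theorem \ref{thm:identities}). For
quasi-identities we show that no finite list can be complete (Theorem
\ref{thm:quasi}). We solve the second problem, in all arities, for finite
distributive lattices (Theorem \ref{thm:distributive}). We also solve it for
arbitrary algebraic lattices when the binary operation distributes over joins
in its first argument and preserves compactness (Theorem \ref{thm:additive}).
In particular, every admissible sequence on a finite lattice comes from an
algebra. We do not solve the representation problem without such hypotheses.

Section \ref{sec:defs} fixes terminology. Section \ref{sec:growth} introduces
a lattice theoretic condition that will imply representability, along with a
way of gluing spaces. The algebra is constructed in Section
\ref{sec:algebra}. Section \ref{sec:rep} deduces the representation theorems
and Section \ref{sec:laws} the results about laws.

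\section{Definitions} \label{sec:defs}
\subsection{Notation}
We identify a natural number $n$ with the set $\{0,\dots,n-1\}$. The members
of $2^n$ are the vertices of the $(n)$-dimensional cube, and $\one$ is the
vertex whose coordinates all equal $1$. A function $h\in A^{2^n}$ is a
\textbf{cube} over $A$ and its values are its \textbf{labels}. We write
$\Con(\A)$ for the congruence lattice of an algebra $\A$. Signatures may be
infinite, but all operations are finitary.

\subsection{The Higher Commutator}
We use the geometric formulation from \cite{mm}. For $i\in n$, let
$\gcube_i^n(x,y)$ be the cube with label $x$ at the vertices $f$ with
$f(i)=0$ and label $y$ at the others. Given $\theta_0,\dots,\theta_{n-1}\in
\Con(\A)$, let $\M(\theta_0,\dots,\theta_{n-1})$ be the subalgebra of
$\A^{2^n}$ generated by the cubes $\gcube_i^n(x,y)$ with $i\in n$ and
$\langle x,y\rangle\in\theta_i$. We call these cubes the \textbf{generators}.
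In any member of this subalgebra, an edge in direction $i$ is labeled by a
$\theta_i$-pair. Fixing some coordinates of a member produces a member of the
corresponding subalgebra for the remaining congruences.

An $(n+1)$-dimensional cube $h$ has a \textbf{line} $\langle
h(f,0),h(f,1)\rangle$ for each $f\in 2^n$. The line at $\one$ is the
\textbf{pivot line} and the rest are \textbf{support lines}.

\begin{defn}[Higher Commutator]
Let $n\geq 1$ and $\alpha_0,\dots,\alpha_{n-1},\beta,\delta\in\Con(\A)$. We
write $\Cent(\alpha_0,\dots,\alpha_{n-1},\beta;\delta)$ if every
$h\in\M(\alpha_0,\dots,\alpha_{n-1},\beta)$ whose support lines are in
$\delta$ has its pivot line in $\delta$. The least $\delta$ with this
property is the \textbf{commutator} $[\alpha_0,\dots,\alpha_{n-1},\beta]$.
\end{defn}

We need the following standard facts about the binary case. See
\cite[Proposition 3.4]{hm} or \cite[Theorem 2.19]{kk}.

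\begin{prop} \label{prop:centralizer}
The following hold in every algebra.
\begin{enumerate}
  \item If $\alpha\leq\delta$ or $\beta\leq\delta$, then
    $\Cent(\alpha,\beta;\delta)$.
  \item If $\Cent(\alpha',\beta';\delta)$, $\alpha\leq\alpha'$, and
    $\beta\leq\beta'$, then $\Cent(\alpha,\beta;\delta)$.
  \item If $\Cent(\alpha,\beta;\delta_i)$ for all $i$, then
    $\Cent(\alpha,\beta;\bigwedge_i\delta_i)$.
  \item If $\Cent(\alpha_i,\beta;\delta)$ for all $i$, then
    $\Cent(\bigvee_i\alpha_i,\beta;\delta)$.
\end{enumerate}
\end{prop}

\subsection{Bracket Lattices}
A \textbf{bracket lattice} $\LL$ is a lattice $L$ together with an operation
$[x_0,\dots,x_n]$ for each $n\geq 1$, subject to the following laws.
\begin{enumerate}[label=(L\arabic*)]
  \item $[x_0,\dots,x_n]\leq x_i$ for each $i\leq n$.
  \item Each operation is monotone in every argument.
  \item $[x_0,x_1,\dots,x_n]\leq[x_1,\dots,x_n]$ for $n\geq 2$.
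  \item $[x_0,\dots,x_n]$ is unchanged by permutations of
    $x_0,\dots,x_{n-1}$.
\end{enumerate}
Each of these can be written as a set of identities, and they are the obvious
identities of the title. By (L3) and (L4), if $m\geq 1$ and $\iota:m\to k$ is
injective, then
\begin{equation} \label{eqn:drop}
  [x_0,\dots,x_{k-1},y]\leq[x_{\iota(0)},\dots,x_{\iota(m-1)},y].
\end{equation}

It is well known, and immediate from the definition, that $\Con(\A)$ with its
commutators is a bracket lattice. We call a bracket lattice
\textbf{representable} if it is isomorphic to one of this form. We call it
\textbf{continuous} if $L$ is algebraic and
\[
  [\alpha_0,\dots,\alpha_n]
  =\bigvee\big\{[a_0,\dots,a_n]: a_i\leq\alpha_i
    \text{ is compact for each } i\big\}
\]
holds for all arguments. Finite bracket lattices are continuous. So are
representable ones, since a cube has finitely many lines and is generated by
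finitely many generators.

\section{Growth Systems and Distances} \label{sec:growth}
In this section and the next, $\LL$ is a continuous bracket lattice, $K$ is
its join semilattice of compact elements (including $0$), and $K_b=\{p\in
K:p\leq b\}$.

Suppose that an operation sends a $b$-related pair of arguments to a
$p$-related pair of values. If the other arguments are moved within their
$a$-classes, the two values may drift further apart. The next definition
describes a rule for how far we will let them drift.

\begin{defn}[Growth System] \label{def:growth}
A \textbf{growth system} for $\LL$ is a family of monotone maps $T^b_a:K_b\to
K_b$, indexed by $a,b\in K$, with the following properties.
\begin{enumerate}[label=(G\arabic*)]
  \item $p\leq T^b_a(p)\leq a\vee p$.
  \item $T^b_{a\vee a'}(p)=T^b_a(p)\vee T^b_{a'}(p)$.
  \item There is an $N\geq 1$ such that $(T^b_a)^{N+1}=(T^b_a)^N$ for all
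    $a,b$. We write $\oT^b_a$ for this iterate.
  \item $[a,b]\leq\oT^b_a(0)$.
  \item If $\alpha,\beta\in L$, $a\leq\alpha$, $b\leq\beta$, and
    $p\leq[\alpha,\beta]$, then $T^b_a(p)\leq[\alpha,\beta]$.
\end{enumerate}
\end{defn}

Only the binary operation of $\LL$ appears here. Note that $T^b_0$ is the
identity, that $T^b_a(p)$ is monotone in $a$, and that $\oT^b_a$ is a closure
operator with $\oT^b_a(p)\leq a\vee p$.

A \textbf{space} is a set $X$ with a \textbf{distance} $d:X^2\to K$ such that
$d(x,x)=0$, $d(x,y)=d(y,x)$, and $d(x,z)\leq d(x,y)\vee d(y,z)$. Distinct
points may have distance $0$. For $\delta\in L$ we write $x\equiv_\delta y$
when $d(x,y)\leq\delta$, and we use the same notation coordinatewise for
tuples. The axioms say exactly that each $\equiv_\delta$ is an equivalence
relation.

Fix a growth system and its number $N$. A function $\psi:X\to K_b$ is
\textbf{radial} if there are $z\in X$ and $p\in K_b$ such that
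$\psi(x)=T^b_{d(x,z)}(p)$ for all $x$.

\begin{lem} \label{lem:radial}
If $\psi:X\to K_b$ is radial, $a\in K$, and $x\equiv_a x'$, then
$\oT^b_a(\psi(x))=\oT^b_a(\psi(x'))$.
\end{lem}
\begin{proof}
We have $d(x',z)\leq d(x,z)\vee a$ and $p\leq\psi(x)$. By (G2) and
monotonicity, $\psi(x')\leq\psi(x)\vee T^b_a(p)\leq T^b_a(\psi(x))$. The same
holds with $x$ and $x'$ exchanged, and the lemma follows.
\end{proof}

We will enlarge a space $X$ in two ways. In each, we form a disjoint union of
spaces and designate some pairs of points as \textbf{junctions}.
\begin{itemize}
  \item A \textbf{pendant} is one new space $Y$ with one junction $\langle
    o,z\rangle$, where $o\in X$ and $z\in Y$. The \textbf{anchor} of $x\in Y$
    is $x^*=o$.
  \item An \textbf{ear} with ends $u',v'\in X$ consists of new spaces
    $Y_0,\dots,Y_{2N}$ with points $u_l,v_l\in Y_l$. We require all the
    distances $d(u_l,v_l)$ to have a common value $c\geq d(u',v')$. The
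    junctions are $\langle u',u_0\rangle$, $\langle v_l,u_{l+1}\rangle$ for
    $l<2N$, and $\langle v_{2N},v'\rangle$. The anchor of $x\in Y_l$ is
    $x^*=u'$ if $l\leq N$ and $x^*=v'$ if $l>N$.
\end{itemize}
For $x\in X$ we set $x^*=x$. See Figure \ref{fig:ear}.

\begin{figure}[ht] \centering
\begin{tikzpicture}[font=\small]
  \draw (0,0) ellipse (3 and 0.45);
  \node at (0,0) {$X$};
  \foreach \x/\l in {-2/0, 0/1, 2/2} {
    \draw (\x,1.3) ellipse (1 and 0.35);
    \node at (\x,1.3) {$Y_{\l}$};
  }
  \foreach \x in {-3,-1,1,3} { \fill (\x,1.3) circle (1.5pt); }
  \fill (-3,0) circle (1.5pt) node[left] {$u'$};
  \fill (3,0) circle (1.5pt) node[right] {$v'$};
  \node[left] at (-3,1.3) {$u_0$};
  \node[right] at (3,1.3) {$v_2$};
  \draw[densely dotted] (-3,0) -- (-3,1.3) (3,0) -- (3,1.3);
\end{tikzpicture}
\caption{An ear for $N=1$. The two points of a junction will have distance
  $0$.}
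\label{fig:ear}
\end{figure}

\begin{lem} \label{lem:glue}
Attach a pendant or an ear to $X$. The union has a distance, extending the
given ones, for which each $\equiv_\delta$ is the equivalence relation
generated by the junctions and the relations $\equiv_\delta$ of the parts.
Moreover,
\begin{enumerate}
  \item $d(x,x')=d(x,x^*)\vee d(x^*,x')$ whenever $x'\in X$,
  \item in an ear, $d(x,x^*)\geq c$ if $x\in Y_l$ with $0<l<2N$, and
  \item in an ear, $d(x,x')=d(x,u')\vee d(u',v')\vee d(v',x')$ if $x\in Y_l$
    and $x'\in Y_{l'}$ with $l<N<l'$.
\end{enumerate}
\end{lem}
\begin{proof}
For a pendant, put $d(x,x')=d(x,z)\vee d(o,x')$ for $x\in Y$ and $x'\in X$.

For an ear, the parts $X,Y_0,\dots,Y_{2N}$ form a cycle. Points $x,x'$ in
different parts are joined by two \emph{routes}, one in each direction around
the cycle. Points in the same part are joined by a direct route and by two
routes that make a full turn. The \emph{weight} of a route is the join of the
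distances it covers inside the parts. A shortest chain of generating pairs
uses no junction twice. Hence $x$ and $x'$ are related by the equivalence
relation generated for $\delta$ exactly when some route between them has
weight below $\delta$. It is therefore enough to find a route of least
weight, and to take that weight as $d(x,x')$.

Suppose that a route crosses some $Y_l$ from one junction to the other. Its
weight is then above $c$. It is also above the distance from $x$ to one
junction point of the part containing $x$, and hence above the distance to
both. The same goes for $x'$. So its weight is above that of every other
route from $x$ to $x'$. There are at least three spaces $Y_l$, so all routes
from $x$ to $x'$ except possibly one make such a crossing. A route of least
weight therefore exists, and within a part the direct route has least weight.

In (1), for $x\notin X$, the route that enters $X$ at the other end of the
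ear crosses $Y_0$ or $Y_{2N}$. Thus the route through $x^*$ has least weight.
This route itself crosses $Y_0$ or $Y_{2N}$ when $0<l<2N$, giving (2). In (3)
one route crosses $Y_N$, so the route through $X$ has least weight.
\end{proof}

\section{The Algebra $\A_\LL$} \label{sec:algebra}
We continue with a fixed growth system for $\LL$ and build an algebra that
represents $\LL$. A \textbf{seed} is a tuple $g=(a_0,\dots,a_{k-1},b,q)$ of
compact elements, with $k\geq 1$, such that
\[
  0\neq q\leq[a_0,\dots,a_{k-1},b].
\]
Each seed will contribute a $(k+1)$-ary operation $t_g$. As in \cite{mm}, it
will send one tuple of generators to a cube whose support lines collapse and
whose pivot line does not. Unary operations will remove the unwanted
congruences, as in \cite{gs}.

The \textbf{base} $B$ consists of the following distinct points, each with a
weight in $K$:
\begin{itemize}
  \item a point $o_a$ of weight $a$ for each $a\in K$, where we abbreviate
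    $o_0$ to $o$;
  \item for each seed $g$, points $s^0_{g,i},s^1_{g,i}$ of weight $a_i$ for
    $i\in k$, and points $y^0_g,y^1_g$ of weight $b$.
\end{itemize}
The distance between two distinct points is the join of their weights. An
\textbf{assembly} is a space obtained from $B$ by a well ordered sequence of
attachments of ears and of pendants at $o$, with unions taken at limit steps.
The attached spaces $Y$ and $Y_l$ are its \textbf{pieces}. The base is not a
piece.

In the next three lemmas we fix an assembly $X$ and a seed $g$, and we omit
the subscript $g$ and the superscript $b$. Put
\[
  \rho(x,x')=d(x,y^0)\vee d(x',y^1),
\]
and say that $\langle x,x'\rangle$ \textbf{straddles} if
$b\not\leq\rho(x,x')$.

\begin{lem} \label{lem:straddle}
If $\langle x,x'\rangle$ straddles, then $d(x,x')\geq b\vee\rho(x,x')$ and no
piece contains both $x$ and $x'$.
\end{lem}
\begin{proof}
We use induction along the attachments. In $B$ the only straddling pair is
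$\langle y^0,y^1\rangle$, for which the claim is clear. Limit steps are
trivial. At a successor step, let $r=d(x,x^*)$ and $r'=d(x',x'^*)$. Lemma
\ref{lem:glue}(1) gives
\[
  \rho(x,x')=r\vee r'\vee\rho(x^*,x'^*).
\]
So $\langle x^*,x'^*\rangle$ straddles, and by induction $d(x^*,x'^*)\geq
b\vee\rho(x^*,x'^*)$. If neither point is new there is nothing to prove.
Otherwise it suffices to show that $x,x'$ share no piece and that
$d(x,x')=r\vee r'\vee d(x^*,x'^*)$.

If exactly one point is new, this is Lemma \ref{lem:glue}(1). Suppose that
both are new. Their anchors differ because $b\neq 0$, so we have attached an
ear with $c\geq d(u',v')\geq b$. Since the pair straddles, neither $r$ nor
$r'$ is above $c$. By Lemma \ref{lem:glue}(2), one point is in $Y_0$ and the
other is in $Y_{2N}$. Lemma \ref{lem:glue}(3) finishes the proof.
\end{proof}

For each $i\in k$ we now define functions $\psi_i:X\to K_b$ and $\chi_i:X\to
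2$ by recursion along the attachments.
\begin{itemize}
  \item On $B$, let $\psi_i$ be $0$ at $s_i^0$ and $s_i^1$ and $q$ elsewhere.
    Let $\chi_i$ be $1$ at $s_i^1$ and $0$ elsewhere.
  \item For a new point $x$, let $\chi_i(x)=\chi_i(x^*)$.
  \item On a pendant, let $\psi_i(x)=T_{d(x,z)}(\psi_i(o))$.
  \item On an ear, for $x\in Y_l$, let
  \[
    \psi_i(x)=\begin{cases}
      T_{d(x,u_l)}\big((T_c)^{l}(\psi_i(u'))\big) & \text{if } l\leq N,\\
      T_{d(x,v_l)}\big((T_c)^{2N-l}(\psi_i(v'))\big) & \text{if } l>N.
    \end{cases}
  \]
\end{itemize}

\begin{lem} \label{lem:marks}
Let $i\in k$, $x,x'\in X$, and $a\in K$.
\begin{enumerate}
  \item On each piece, $\psi_i$ is radial and $\chi_i$ is constant.
  \item If $x\equiv_a x'$, then $\oT_a(\psi_i(x))=\oT_a(\psi_i(x'))$. If in
    addition $\chi_i(x)\neq\chi_i(x')$, then this common value is above $q$.
  \item If $\chi_i(x)\neq\chi_i(x')$ and neither $\psi_i(x)$ nor $\psi_i(x')$
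    is above $q$, then $d(x,x')\geq a_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is part of the definition. We prove (2) and (3) by induction along
the attachments. If either function differs at two points of $B$, then one of
the points is $s_i^0$ or $s_i^1$, so their distance is above $a_i$. This
gives (3). It also gives (2), because for $a\geq a_i$ we have
$q\leq[a_i,b]\leq\oT_a(0)$ by \eqref{eqn:drop} and (G4), and hence
$\oT_a(q)=\oT_a(0)$.

Consider a successor step. The two points of a junction have the same value
of $\psi_i$. This is clear except at $\langle v_N,u_{N+1}\rangle$, where the
values are $\oT_c(\psi_i(u'))$ and $\oT_c(\psi_i(v'))$. These agree by (2),
since $u'\equiv_c v'$. This is also the only junction at which $\chi_i$ can
change. Applying (2) to $u'$ and $v'$ again, we obtain
\begin{equation} \label{eqn:middle}
  \chi_i(u')\neq\chi_i(v')
  \quad\Longrightarrow\quad
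  \psi_i\geq q \text{ throughout } Y_N.
\end{equation}

If $x\equiv_a x'$, then the two points are connected by a chain of junctions,
old $\equiv_a$-pairs, and $\equiv_a$-pairs inside new pieces. The function
$\oT_a\circ\psi_i$ is constant along this chain, by the inductive hypothesis
and Lemma \ref{lem:radial}. If $\chi_i$ changes along the chain, it does so
across an old pair or at $\langle v_N,u_{N+1}\rangle$. The constant value is
then above $q$, by the inductive hypothesis or by \eqref{eqn:middle}. This
proves (2).

For (3), note that $\psi_i(x^*)\leq\psi_i(x)$ and $\chi_i(x^*)=\chi_i(x)$,
and likewise for $x'$. The inductive hypothesis gives $d(x^*,x'^*)\geq a_i$.
If $x$ or $x'$ is old, apply Lemma \ref{lem:glue}(1). If both are new, then
we have attached an ear with $\chi_i(u')\neq\chi_i(v')$, and we may assume
that $x\in Y_l$ and $x'\in Y_{l'}$ with $l\leq N<l'$. By \eqref{eqn:middle}
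we have $l<N$, so Lemma \ref{lem:glue}(3) applies.
\end{proof}

We can now say where $t_g$ will have collisions. For $\overline{x}\in X^k$,
put
\[
  \phi(\overline{x})=\begin{cases}
    q\vee\bigvee_{i\in k}\psi_i(x_i)
      & \text{if } \chi_i(x_i)=1 \text{ for all } i\in k,\\
    \bigvee_{i\in k}\psi_i(x_i) & \text{otherwise.}
  \end{cases}
\]
This is an element of $K_b$. Let $\approx_\delta$ be the equivalence relation
obtained from $\equiv_\delta$ by merging the classes of $y^0$ and $y^1$.

\begin{lem} \label{lem:twist}
Let $a\in K$ and $\delta\in L$.
\begin{enumerate}
  \item If $\overline{x}\equiv_a\overline{x}'$, then
    $\phi(\overline{x}')\leq\oT_a(\phi(\overline{x}))\leq
    a\vee\phi(\overline{x})$.
  \item If $y\approx_\delta y'$ and $y\not\equiv_\delta y'$, then
    $d(y,y')\geq b$ and no piece contains both $y$ and $y'$.
  \item The set of formal expressions $t(\overline{x},y)$, with
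    $\overline{x}\in X^k$ and $y\in X$, has a distance such that for all
    $\delta$ we have $t(\overline{x},y)\equiv_\delta t(\overline{x}',y')$ if
    and only if
    \begin{equation} \label{eqn:twist}
      \overline{x}\equiv_\delta\overline{x}'
      \quad\text{and}\quad
      \Big( y\equiv_\delta y' \ \text{ or }\
        \big(\phi(\overline{x})\leq\delta \text{ and }
          y\approx_\delta y'\big)\Big).
    \end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:marks}(2), each $\psi_i(x_i')$ is below
$\oT_a(\phi(\overline{x}))$. If the first case in the definition of $\phi$
applies to $\overline{x}'$ but not to $\overline{x}$, then
$\chi_i(x_i)\neq\chi_i(x_i')$ for some $i$, and the same lemma puts $q$ below
$\oT_a(\phi(\overline{x}))$. This proves (1).

In (2) we must have $b\not\leq\delta$, while $\rho(y,y')$ or $\rho(y',y)$ is
below $\delta$. So $\langle y,y'\rangle$ or $\langle y',y\rangle$ straddles,
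and Lemma \ref{lem:straddle} applies.

By (1), the condition $\phi(\overline{x})\leq\delta$ depends only on the
$\equiv_\delta$-class of $\overline{x}$. Hence \eqref{eqn:twist} defines an
equivalence relation for each $\delta$. The condition in the large
parentheses holds exactly when $\delta$ is above one of the compact elements
\[
  d(y,y'),\qquad
  \phi(\overline{x})\vee\rho(y,y'),\qquad
  \phi(\overline{x})\vee\rho(y',y).
\]
We show that one of the three is least. Its join with the elements
$d(x_i,x_i')$ is then the distance required in (3).

If $\langle y,y'\rangle$ straddles, then the second element is below the
first by Lemma \ref{lem:straddle}. If not, then $\rho(y,y')\geq
b=d(y^0,y^1)$, and the second element is above the first by the triangle
inequality. The same applies to $\langle y',y\rangle$ and the third element.
Finally, the two pairs cannot both straddle. If $\langle y,y'\rangle$
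straddles then so does $\langle y,y^1\rangle$, whence $\rho(y',y)\geq
d(y,y^1)\geq b$.
\end{proof}

We next construct assemblies $X_0\subseteq X_1\subseteq\cdots$, starting with
$X_0=B$. A \textbf{link} of $X_m$ is a quadruple $\lambda=(u,v,u',v')\in
X_m^4$ with $d(u',v')\leq d(u,v)$. To form $X_{m+1}$, start again from $B$
and make the following attachments.
\begin{enumerate}
  \item For each seed $g$, attach as a pendant the space of expressions
    $t_g(\overline{x},y)$ over $X_m$ from Lemma \ref{lem:twist}(3). Its
    junction is $\langle o,t_g(o,\dots,o)\rangle$.
  \item For each link $\lambda=(u,v,u',v')$ of $X_m$, attach an ear with ends
    $u',v'$. Its piece $Y_l$ consists of formal expressions
    $w_{\lambda,l}(x)$ for $x\in X_m$, with the distance copied from $X_m$.
    We take $u_l=w_{\lambda,l}(u)$ and $v_l=w_{\lambda,l}(v)$.
\end{enumerate}
The seeds are treated first, in a fixed well order. If $m>0$, the links of
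$X_{m-1}$ come next, in the order used at the previous stage. The remaining
links come last.

We check by induction that this makes sense and that $X_m$ is a subspace of
$X_{m+1}$ carrying the same functions $\psi_{g,i}$ and $\chi_{g,i}$. This is
clear for $m=0$. Let $m>0$. By the inductive hypothesis, each piece of $X_m$
is a subspace of the corresponding piece of $X_{m+1}$ and contains its
junction points. So the first attachments for $X_{m+1}$ repeat those that
built $X_m$, in the same order and at the same junctions, but with larger
pieces. The weights of routes and the formulas for $\psi_{g,i}$ and
$\chi_{g,i}$ involve only the points in question and junction points. These
attachments therefore reproduce $X_m$, with its functions, as a subspace. In
particular, the ends of the remaining links are present when their turn
comes.

The union $Z=\bigcup_m X_m$ is a space. It is also an absolutely free algebra
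over $B$ in the operations $t_g$ and $w_{\lambda,l}$. By the pieces of $Z$ we
mean the ranges of these operations. Lemmas \ref{lem:marks} and
\ref{lem:twist} hold in $Z$, since they hold in each $X_m$ and the same $z$
and $p$ witness radiality at all stages. Each $w_{\lambda,l}$ preserves
distances and each $t_g$ obeys \eqref{eqn:twist}, so every $\equiv_\delta$ is
a congruence of $Z$. We define
\[
  \A_\LL=Z/{\equiv_0}
  \qquad\text{and}\qquad
  \theta_\delta={\equiv_\delta}/{\equiv_0}.
\]

\subsection{$\A_\LL$ Has Congruence Lattice $L$}
This is the purpose of the ears.

\begin{lem} \label{lem:con}
The map $\delta\mapsto\theta_\delta$ is an isomorphism from $L$ onto
$\Con(\A_\LL)$.
\end{lem}
\begin{proof}
The map is an order embedding because $L$ is algebraic and $d(o,o_a)=a$ for
all $a\in K$. Let $\theta$ be a congruence of $Z$ containing $\equiv_0$. If
$\langle u,v\rangle\in\theta$ and $d(u',v')\leq d(u,v)$, then
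$\lambda=(u,v,u',v')$ is a link of some $X_m$ and
\[
  u'\equiv_0 w_{\lambda,0}(u)\mathrel{\theta}w_{\lambda,0}(v)
  \equiv_0 w_{\lambda,1}(u)\mathrel{\theta}\cdots
  \mathrel{\theta}w_{\lambda,2N}(v)\equiv_0 v'.
\]
So $I=\{d(u,v):\langle u,v\rangle\in\theta\}$ is a downset of $K$, and
$\theta$ consists of all pairs with distance in $I$. If $a\neq a'$ are in
$I$, then $o_a\mathrel{\theta}o\mathrel{\theta}o_{a'}$, and so $a\vee
a'=d(o_a,o_{a'})\in I$. Thus $I$ is an ideal of $K$, and $\theta$ equals
$\equiv_\delta$ for $\delta=\bigvee I$.
\end{proof}

\subsection{$\A_\LL$ Has the Prescribed Commutators}
For elements of $L$, we write $\M(\alpha_0,\dots,\alpha_n)$ for the algebra
of cubes over $Z$ determined by the congruences $\equiv_{\alpha_i}$. The
quotient map carries it onto $\M(\theta_{\alpha_0},\dots,\theta_{\alpha_n})$,
so centrality in $\A_\LL$ can be tested in $Z$. A cube that is not a
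generator is a value of a basic operation. Consequently,
\begin{equation} \label{eqn:generator}
  \text{each $h\in\M(\alpha_0,\dots,\alpha_n)$ is a generator or has all its
  labels in one piece.}
\end{equation}
Together with Lemma \ref{lem:twist}(2), this forces a cube that causes a
collision to be a generator, just as in \cite{mm}. Our first use of this is a
version, valid in every quotient, of a lemma of Weinell \cite{weinell}.

\begin{lem} \label{lem:corner}
Let $h\in\M(1,1)$ and $\epsilon\in L$. If the label at some vertex of $h$ is
$\equiv_\epsilon$-related to the labels at both neighboring vertices, then
all four labels are $\equiv_\epsilon$-related.
\end{lem}
\begin{proof}
We use induction on the generation of $h$. The claim is clear for generators,
and it is preserved by the operations $w_{\lambda,l}$ because they preserve
distances. Let $h=t_g(h_0,\dots,h_k)$. By \eqref{eqn:twist} and the inductive
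hypothesis, each of $h_0,\dots,h_{k-1}$ is constant modulo $\equiv_\epsilon$.

If both edges of $h_k$ at the given vertex are in $\equiv_\epsilon$, then
$h_k$ is also constant modulo $\equiv_\epsilon$ and we are done. Otherwise,
one of these edges is a pair $y\approx_\epsilon y'$ with
$y\not\equiv_\epsilon y'$, and $\phi_g\leq\epsilon$ at the given vertex. By
Lemma \ref{lem:twist}(2) and \eqref{eqn:generator}, $h_k$ is a generator, so
its only labels are $y$ and $y'$. Now \eqref{eqn:twist} relates the label of
$h$ at the given vertex to the other three.
\end{proof}

\begin{lem} \label{lem:upper}
Let $n\geq 1$ and let $\delta=[\alpha_0,\dots,\alpha_{n-1},\beta]$, computed
in $\LL$. If the support lines of $h\in\M(\alpha_0,\dots,\alpha_{n-1},\beta)$
are in $\equiv_\delta$, then so is its pivot line.
\end{lem}
\begin{proof}
We use induction on the generation of $h$. The lines of a generator are all
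constant or all equal, and the operations $w_{\lambda,l}$ preserve distances.
So let $h=t_g(h_0,\dots,h_k)$ for a seed $g=(a_0,\dots,a_{k-1},b,q)$, where
the lemma holds for $h_0,\dots,h_k$. We again omit the subscript $g$.

By \eqref{eqn:twist} and the inductive hypothesis, all lines of
$h_0,\dots,h_{k-1}$ are in $\equiv_\delta$. If the support lines of $h_k$ are
in $\equiv_\delta$, then so is its pivot line and we are done. Otherwise
$h_k$ has a support line $\langle y,y'\rangle$ with $y\approx_\delta y'$ and
$y\not\equiv_\delta y'$. Lemma \ref{lem:twist}(2) and \eqref{eqn:generator}
now give
\[
  h_k=\gcube_n^{n+1}(y,y')
  \qquad\text{and}\qquad
  b\leq d(y,y')\leq\beta.
\]
For $f\in 2^n$ and $i\in k$, write $x_{i,f}=h_i(f,0)$ and
$\overline{x}_f=(x_{0,f},\dots,x_{k-1,f})$. Every line of $h_k$ is $\langle
y,y'\rangle$. By \eqref{eqn:twist}, the line of $h$ at $f$ is in
$\equiv_\delta$ exactly when $\phi(\overline{x}_f)\leq\delta$. We know this
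for $f\neq\one$ and must prove it for $f=\one$.

\Case{$n=1$}
The element $a=\bigvee_{i\in k} d(x_{i,0},x_{i,1})$ is below $\alpha_0$.
Lemma \ref{lem:twist}(1) and repeated use of (G5) give
$\phi(\overline{x}_1)\leq\oT^b_a(\phi(\overline{x}_0))\leq\delta$.

\Case{$n\geq 2$}
We first show that $\psi_i(x_{i,\one})\leq\delta$ for each $i\in k$. If $h_i$
is a generator, then $x_{i,f}$ depends on at most one coordinate of $f$.
Since $n\geq 2$, we have $x_{i,\one}=x_{i,f}$ for some $f\neq\one$, and the
inequality follows. Otherwise the labels of $h_i$ lie in one piece, where
$\psi_i(x)=T^b_{d(x,z)}(p)$ for some $z$ and $p$. Choose a square face of
$2^n$ with vertices $f_1,f_2,f_3,\one$, and let $\epsilon$ be the join of the
three distances $d(x_{i,f_r},z)$. Lemma \ref{lem:corner} gives
$d(x_{i,\one},z)\leq\epsilon$. By (G2),
\[
  \psi_i(x_{i,\one})\leq T^b_\epsilon(p)
  =\psi_i(x_{i,f_1})\vee\psi_i(x_{i,f_2})\vee\psi_i(x_{i,f_3})\leq\delta.
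\]

It remains to exclude the possibility that $q\not\leq\delta$ and
$\chi_i(x_{i,\one})=1$ for all $i\in k$. Assume that this happens. For $l\in
n$, let $\one_l$ be the neighbor of $\one$ in direction $l$. Since
$\phi(\overline{x}_{\one_l})\leq\delta$, there is an index $i=\iota(l)$ with
$\chi_i(x_{i,\one_l})=0$. The function $\chi_i$ is constant on pieces, so
$h_i$ is a generator, and it varies in direction $l$. A generator varies in
at most one direction. Hence $\iota:n\to k$ is injective.

For $i=\iota(l)$, the values of $\psi_i$ at $x_{i,\one_l}$ and $x_{i,\one}$
are below $\delta$, so neither is above $q$. Lemma \ref{lem:marks}(3) gives
$a_i\leq d(x_{i,\one_l},x_{i,\one})\leq\alpha_l$. By \eqref{eqn:drop} and
(L2),
\[
  q\leq[a_0,\dots,a_{k-1},b]
  \leq[a_{\iota(0)},\dots,a_{\iota(n-1)},b]
  \leq[\alpha_0,\dots,\alpha_{n-1},\beta]=\delta.
\]
This contradiction finishes the case and the proof.
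\end{proof}

\begin{thm} \label{thm:main}
Every continuous bracket lattice that has a growth system is representable.
\end{thm}
\begin{proof}
We show that the isomorphism of Lemma \ref{lem:con} preserves the brackets.
Let $\alpha_0,\dots,\alpha_{k-1},\beta\in L$, and let $\gamma\in L$ be such
that
\[
  \theta_\gamma=[\theta_{\alpha_0},\dots,\theta_{\alpha_{k-1}},\theta_\beta].
\]
Lemma \ref{lem:upper} gives $\gamma\leq[\alpha_0,\dots,\alpha_{k-1},\beta]$.

For the reverse inequality, take a seed $g=(a_0,\dots,a_{k-1},b,q)$ with
$a_i\leq\alpha_i$ and $b\leq\beta$. The cube
\[
  t_g\Big(\gcube_0^{k+1}(s_0^0,s_0^1),\dots,
    \gcube_{k-1}^{k+1}(s_{k-1}^0,s_{k-1}^1),
    \gcube_k^{k+1}(y^0,y^1)\Big)
\]
belongs to $\M(\alpha_0,\dots,\alpha_{k-1},\beta)$. By \eqref{eqn:twist}, the
two labels of its line at $f$ have distance
$\phi(s_0^{f(0)},\dots,s_{k-1}^{f(k-1)})$. This is $0$ for $f\neq\one$ and
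$q$ for $f=\one$, so $q\leq\gamma$. By continuity, the join of all such $q$
is $[\alpha_0,\dots,\alpha_{k-1},\beta]$.
\end{proof}

\section{Representable Bracket Lattices} \label{sec:rep}
From now on we need only produce growth systems. The simplest one extends the
Gr\"atzer--Schmidt theorem.

\begin{thm} \label{thm:additive}
Let $\LL$ be a continuous bracket lattice. Suppose that for all compact
$a,a',b$ the element $[a,b]$ is compact and $[a\vee a',b]=[a,b]\vee[a',b]$.
Then $\LL$ is representable.
\end{thm}
\begin{proof}
Put $T^b_a(p)=p\vee[a,b]$. By (L1) this maps $K_b$ to $K_b$ and satisfies
(G1). Condition (G2) is the hypothesis, (G3) holds with $N=1$, (G4) is clear,
and (G5) follows from (L2). Apply Theorem \ref{thm:main}.
\end{proof}

Taking every bracket to be $0$ recovers the Gr\"atzer--Schmidt theorem. The
operations of arity at least $2$ in an admissible sequence \cite{sequences}
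satisfy (L1)--(L4) and distribute over joins. On a finite lattice they are
therefore the commutators of some algebra, although not necessarily of a
Mal'cev algebra. On a finite chain the hypotheses of the theorem are
automatic. The case of the two element chain is Weinell's theorem
\cite{weinell}.

On a finite distributive lattice we can dispense with all assumptions about
the operations. For a finite bracket lattice and elements $j$ and $p\leq b$,
define
\[
  P_j^b(p)=b\wedge(j\vee p)\wedge
    \bigwedge\big\{[a',b']: j\leq a',\ b\leq b',\ p\leq[a',b']\big\}.
\]
Observe that $p\leq P^b_j(p)$ and that $P^b_j$ is monotone.

\begin{thm} \label{thm:distributive}
A bracket lattice whose underlying lattice is finite and distributive is
representable if and only if the following holds for all $a$ and all
$\delta\leq b$:
\[ \tag{D}
  P_j^b(\delta)=\delta \text{ for every join irreducible } j\leq a
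  \quad\Longrightarrow\quad [a,b]\leq\delta.
\]
\end{thm}
\begin{proof}
In $\Con(\A)$, items (1) and (2) of Proposition \ref{prop:centralizer} give
$\Cent(j,b;\gamma)$ for each meetand $\gamma$ of $P^b_j(\delta)$. Item (3)
then gives $\Cent(j,b;P^b_j(\delta))$. Since $a$ is the join of the join
irreducibles below it, the premise of (D) and item (4) give
$\Cent(a,b;\delta)$. So (D) is necessary.

Conversely, assume (D) and put
\[
  T_a^b(p)=p\vee\bigvee\big\{P_j^b(p): j\leq a
    \text{ is join irreducible}\big\}.
\]
This is a monotone map of $K_b$ to itself that satisfies (G1). Join
irreducibles in a distributive lattice are join prime, which gives (G2).
Condition (G3) holds with $N=|L|$. The element $\delta=\oT^b_a(0)$ satisfies
the premise of (D), which gives (G4). Under the hypotheses of (G5), the
element $[\alpha,\beta]$ is a meetand of $P^b_j(p)$ for each $j\leq a$, so
(G5) holds as well. Apply Theorem \ref{thm:main}.
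\end{proof}

Condition (D) mentions only the binary operation. On a finite distributive
lattice, therefore, nothing beyond (L1)--(L4) relates the higher commutators
to the binary commutator or to one another. For instance, if $\Con(\A)$ is
finite and distributive, then there is an algebra with $[1,1,1]=0$ that has
the same congruence lattice and binary commutator as $\A$.

\section{The Laws of the Commutator} \label{sec:laws}
Call a sentence in the language of bracket lattices \textbf{valid} if it
holds in $\Con(\A)$ for every algebra $\A$.

\subsection{Every Valid Identity Is Obvious}
Neither theorem of Section \ref{sec:rep} is enough here, since each imposes a
distributive law. We will instead build a finite bracket lattice out of the
subterms of a given identity. Finite models of this general kind go back to
Dean \cite{dean} for lattices. Ours is arranged to be the dual of a convex
geometry in the sense of \cite{ej}, and deleting extreme points will provide
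the growth system.

Let $S$ be a finite nonempty set of terms that is closed under subterms. Call
$X\subseteq S$ \textbf{closed} if it obeys the following rules, whenever the
terms involved lie in $S$.
\begin{enumerate}[label=(R\arabic*)]
  \item If $s,t\in X$, then $s\wedge t\in X$.
  \item If $s\in X$ or $t\in X$, then $s\vee t\in X$.
  \item If $[s,t]\in X$, then $s\in X$.
\end{enumerate}
A member of a closed set $W$ is \textbf{extreme} in $W$ if no rule derives it
from members of $W$. Deleting any set of extreme members leaves a closed set.
If $G\subseteq W$, then a term in the closure of $G$ that is extreme in $W$
must belong to $G$.

Every closed set is the closure of its extreme members. To see this, list
first the terms of $S$ whose outermost symbol is a bracket, by decreasing
length, and then the other terms, by increasing length. The premises of each
rule precede its conclusion, so the assertion follows by induction along the
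list.

Order the closed sets by \emph{reverse} inclusion. Joins are intersections,
meets are closures of unions, and the least element is $S$. For closed sets
$X_0,\dots,X_{k-1},Y$, let $G(X_0,\dots,X_{k-1},Y)$ consist of
\begin{itemize}
  \item the members of $X_0\cup\dots\cup X_{k-1}\cup Y$, and
  \item the terms $[r_0,\dots,r_{m-1},r]\in S$ such that $r\in Y$ and, for
    some injection $\iota:m\to k$, we have $r_i\in X_{\iota(i)}$ for all
    $i\in m$.
\end{itemize}
Define $[X_0,\dots,X_{k-1},Y]$ to be the closure of this set. Laws (L1)--(L4)
are immediate, so we have a finite bracket lattice $\LL_S$.

\begin{lem} \label{lem:LS}
The bracket lattice $\LL_S$ is representable.
\end{lem}
\begin{proof}
For closed sets $X$, $Y$, and $W\supseteq Y$, put
\[
  T_X^Y(W)=W\setminus\big\{r: r \text{ is extreme in } W
    \text{ and } r\notin G(X,Y)\big\}.
\]
This is a closed subset of $W$ containing $Y$ and $X\cap W$, which gives
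(G1). If $W'\subseteq W$, then a member of $W'$ that is extreme in $W$ is
extreme in $W'$. Hence $T_X^Y$ is monotone.

For (G2) it suffices to show that $G(X\cap X',Y)=G(X,Y)\cap G(X',Y)$. Members
of $Y$ lie on both sides, so let $r\in S\setminus Y$. If $r=[s,t]$ with $t\in
Y$, then by (R3) we have $r\in G(X,Y)$ if and only if $s\in X$. For any other
$r$, we have $r\in G(X,Y)$ if and only if $r\in X$. In both cases the
condition is that one fixed term belongs to $X$, and the equality follows.

Condition (G3) holds with $N=|S|$. All extreme members of $\oT^Y_X(S)$ lie in
$G(X,Y)$, so $\oT_X^Y(S)\subseteq[X,Y]$. This is (G4). For (G5), suppose that
$X\supseteq X'$, $Y\supseteq Y'$, and $W\supseteq[X',Y']$. A member of
$[X',Y']$ that is extreme in $W$ lies in $G(X',Y')\subseteq G(X,Y)$, so it is
not deleted. Thus $T^Y_X(W)\supseteq[X',Y']$. Theorem \ref{thm:main} now
applies.
\end{proof}

\begin{thm} \label{thm:identities}
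An identity is valid if and only if it follows from the lattice axioms and
\textup{(L1)--(L4)}. Validity of identities is decidable.
\end{thm}
\begin{proof}
It is enough to consider inequalities. Write $s\sqsubseteq t$ if $s\leq t$
holds in all bracket lattices. Such an inequality is valid, and by Lemma
\ref{lem:LS} a valid inequality holds in every $\LL_S$. We will show that if
$s,t\in S$ and $s\leq t$ holds in $\LL_S$, then $s\sqsubseteq t$. Both
assertions follow, since the finite structure $\LL_S$ can be computed from
$S$.

For $s\in S$, the set $U(s)=\{r\in S:s\sqsubseteq r\}$ is closed. Assign to
each variable $x\in S$ the value $U(x)$, and let $V(s)$ be the resulting
value of $s$ in $\LL_S$. We prove by induction on $s\in S$ that
\[
  s\in V(s)\subseteq U(s).
\]
This is clear for variables.

\Case{$s=s_0\vee s_1$}
By (R2), $s$ belongs to $V(s_0)\cap V(s_1)=V(s)$. This set is contained in
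$U(s_0)\cap U(s_1)=U(s)$.

\Case{$s=s_0\wedge s_1$}
Here $V(s)$ is the closure of $V(s_0)\cup V(s_1)$, so it contains $s$ by
(R1). The closed set $U(s)$ contains $U(s_0)\cup U(s_1)$, and hence contains
$V(s)$.

\Case{$s=[s_0,\dots,s_k]$}
The set $G=G(V(s_0),\dots,V(s_k))$ contains $s$, as witnessed by the identity
injection. It remains to see that $G\subseteq U(s)$. We have $V(s_i)\subseteq
U(s_i)\subseteq U(s)$ by (L1). Any other member of $G$ is a term
$[r_0,\dots,r_{m-1},r]$ with $s_k\sqsubseteq r$ and $s_{\iota(i)}\sqsubseteq
r_i$ for some injection $\iota$. By \eqref{eqn:drop} and (L2),
\[
  s\sqsubseteq[s_{\iota(0)},\dots,s_{\iota(m-1)},s_k]
  \sqsubseteq[r_0,\dots,r_{m-1},r].
\]

This finishes the induction. If $s\leq t$ holds in $\LL_S$, then $t\in
V(t)\subseteq V(s)\subseteq U(s)$, and so $s\sqsubseteq t$.
\end{proof}

Any lattice with a monotone binary operation that lies below the meet becomes
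a bracket lattice on setting $[x_0,\dots,x_{k-1},y]=\bigwedge_{i\in
k}[x_i,y]$. Hence the valid identities of the binary commutator alone follow
from the lattice axioms together with
\[
  [x,y]\leq x\wedge y
  \qquad\text{and}\qquad
  [x\wedge x',y\wedge y']\leq[x,y].
\]

\subsection{The Valid Quasi-Identities Are Not Finitely Based}
In this subsection the language has only the lattice operations and the
binary bracket. For $n\geq 1$, consider the quasi-identity
\[ \tag{$Q_n$}
  \bigwedge_{i\in n}[x_i,y]=[x',y]
  \quad\Longrightarrow\quad
  \Big[x'\vee\bigwedge_{i\in n}x_i,\ y\Big]=[x',y].
\]
It is valid. Indeed, suppose that the premise holds in $\Con(\A)$ and put
$\delta=[x',y]$. Items (2) and (3) of Proposition \ref{prop:centralizer} give
$\Cent(\bigwedge_i x_i,y;\delta)$, and item (4) and monotonicity give the
conclusion. The law $(Q_1)$ is the familiar left semidistributivity of the
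commutator.

For $n\geq 2$, let $L_n$ be the lattice of downsets of the poset with
elements $z$, $j$, $j'$, and $e_i,f_i$ for $i\in n$, ordered by
\[
  z<e_i,\qquad e_i<j,\qquad e_i<j',\qquad j<f_i\qquad(i\in n).
\]
We identify each of these elements with its principal downset. Put
$e=\bigvee_i e_i$ and $c_i=\bigvee_{l\neq i}e_l$. Every element of $L_n$ is
comparable with $e$. Call $x\in L_n$ \textbf{large} if it is above $j\vee j'$
or above two of the $f_i$. The following cases are exhaustive and define a
monotone map with $\gamma(x)\leq x$:
\[
  \gamma(x)=\begin{cases}
    0 & \text{if } x\leq j,\\
    z & \text{if } x=j',\\
    c_i & \text{if } x=f_i,\\
    x & \text{if $x$ is large.}
  \end{cases}
\]
Let $\LL_n$ be $L_n$ with the operation $[x,1]=\gamma(x)$ and $[x,y]=0$ for
$y\neq 1$. This operation satisfies (L1) and (L2).

\begin{lem} \label{lem:small}
Every subalgebra $E$ of $\LL_n$ that omits some $f_l$ is isomorphic to the
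congruence lattice of an algebra with its binary commutator.
\end{lem}
\begin{proof}
We may assume that $|E|>1$, so that $0\in E$. Set all higher brackets equal
to $0$. By Theorem \ref{thm:distributive}, we need only verify (D) in $E$.
This is trivial unless $b$ is the element $1$ of $L_n$. Let $a,\delta\in E$,
let $J$ be the set of join irreducibles of $E$ that are below $a$, and
suppose that
\begin{equation} \label{eqn:closed}
  \delta=(p\vee\delta)\wedge
    \bigwedge\big\{\gamma(x):x\in E,\ p\leq x,\ \delta\leq\gamma(x)\big\}
  \qquad\text{for all } p\in J.
\end{equation}
We must show that $\gamma(a)\leq\delta$. Note that \eqref{eqn:closed} gives
$\gamma(p)\leq\delta$ for all $p\in J$. If $a$ is not large, then
$\gamma(a)=0$ or $a\in J$, and we are done. So assume that $a$ is large.

\Case{$\delta\geq e$}
Every $x$ with $\delta\leq\gamma(x)$ is large, so every meetand in
\eqref{eqn:closed} is above $p$. Hence $\delta\geq\bigvee J=a$.

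\Case{$\delta<e$}
Since $\gamma(p)\leq\delta$ for $p\in J$, the set $J$ contains no large
element and at most one $f_i$. Its join is large, so it contains $j'$ and
some $p_0\in\{j,f_0,\dots,f_{n-1}\}$. For $p=j'$, the only possible meetand
in \eqref{eqn:closed} that is not above $e$ is $\gamma(j')=z$. This forces
$\delta=z$. For $p=p_0$, each meetand is above $e$ or equals $c_i$ for some
$i$ with $f_i\in E$. All of these are above $e_l$, so $\delta\geq e_l>z$.
This case is therefore impossible.
\end{proof}

\begin{thm} \label{thm:quasi}
The valid quasi-identities of the binary commutator have no basis in finitely
many variables. In particular, they have no finite basis.
\end{thm}
\begin{proof}
Fix $m$ and let $n>2^{2^{m+1}}$. Given $m$ elements of $\LL_n$, let $F$ be
the sublattice generated by $e$ and those of the given elements that are
above $e$. Since $L_n$ is distributive, $|F|<n$. The union of $F$ with the
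interval below $e$ is a subalgebra, because $[x,y]$ is always below $e$ or
equal to $x$. This subalgebra contains the given elements and omits some
$f_l$. By Lemma \ref{lem:small}, $\LL_n$ therefore satisfies every valid
quasi-identity in $m$ variables.

However, $(Q_n)$ fails in $\LL_n$ at $x_i=f_i$, $x'=j'$, and $y=1$. We have
$\bigwedge_i c_i=z=[j',1]$ and $\bigwedge_i f_i=j$, while $[j'\vee
j,1]=j'\vee j\neq z$.
\end{proof}

\section{Concluding Remarks}
The representation problem remains open for arbitrary algebraic lattices.
Condition (D) is necessary on every finite lattice, but our proof of its
sufficiency uses distributivity. We also do not know whether the compactness
hypothesis in Theorem \ref{thm:additive} can be dropped. Is it decidable
whether a finite lattice with a binary operation is a congruence lattice with
its commutator?

The algebras used in Theorem \ref{thm:identities} are infinite, and Kearnes
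\cite{kearnes} has shown that finiteness places real restrictions on the
commutator. Is there an identity that holds for the commutators of all finite
algebras and does not follow from the lattice axioms and (L1)--(L4)?

\begin{thebibliography}{99}

\bibitem{am}
E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators
in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{sequences}
E.~Aichinger and N.~Mudrinski, \emph{Sequences of commutator operations},
Order \textbf{30} (2013), 859--867, arXiv:1205.3297.

\bibitem{bulatov}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions
to General Algebra \textbf{13} (2001), 41--54.

\bibitem{dean}
R.~A. Dean, \emph{Component subsets of the free lattice on $n$ generators},
Proc. Amer. Math. Soc. \textbf{7} (1956), 220--226.

\bibitem{ej}
P.~H. Edelman and R.~E. Jamison, \emph{The theory of convex geometries},
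Geom. Dedicata \textbf{19} (1985), 247--270.

\bibitem{fm}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular
varieties}, London Math. Soc. Lecture Note Series, vol.~125, Cambridge
University Press, 1987.

\bibitem{gs}
G.~Gr\"atzer and E.~T. Schmidt, \emph{Characterizations of congruence
lattices of abstract algebras}, Acta Sci. Math. (Szeged) \textbf{24} (1963),
34--59.

\bibitem{hm}
D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras},
Contemporary Mathematics, vol.~76, American Mathematical Society, 1988.

\bibitem{jonsson}
B.~J\'onsson, \emph{On the representation of lattices}, Math. Scand.
\textbf{1} (1953), 193--206.

\bibitem{kearnes}
K.~A. Kearnes, \emph{An order-theoretic property of the commutator},
Internat. J. Algebra Comput. \textbf{3} (1993), 491--533.

\bibitem{kk}
K.~A. Kearnes and E.~W. Kiss, \emph{The shape of congruence lattices}, Mem.
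Amer. Math. Soc. \textbf{222} (2013), no.~1046.

\bibitem{mm}
M.~Moore and A.~Moorhead, \emph{Supernilpotence need not imply nilpotence},
J. Algebra \textbf{535} (2019), 225--250.

\bibitem{moorheadHC}
A.~Moorhead, \emph{Higher commutator theory for congruence modular
varieties}, J. Algebra \textbf{513} (2018), 133--158.

\bibitem{taylorsupnil}
A.~Moorhead, \emph{Supernilpotent Taylor algebras are nilpotent},
arXiv:1906.09163.

\bibitem{pudlak}
P.~Pudl\'ak, \emph{A new proof of the congruence lattice representation
theorem}, Algebra Universalis \textbf{6} (1976), 269--275.

\bibitem{weinell}
S.~Weinell, \emph{On the descending central series of higher commutators for
simple algebras}, arXiv:1812.05151.

\bibitem{whitman}
P.~M. Whitman, \emph{Lattices, equivalence relations, and subgroups}, Bull.
Amer. Math. Soc. \textbf{52} (1946), 507--522.

\end{thebibliography}
\end{document}
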